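# The Critical Layer Width in the Sharp Interface Limit for a Stokes/Allen–Cahn System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how thick the initial transition zone may be in the sharp interface limit of a Stokes/Allen–Cahn system, in a bounded domain of any dimension. The initial values only have to be bounded and to stay on the correct side of zero outside a neighborhood of width $\gamma\varepsilon|\ln\varepsilon|$ of a smooth hypersurface. Let $\alpha^2$ be the second derivative of the potential at its wells. If $\gamma<2/\alpha$, all such solutions converge to the two-phase Stokes flow coupled to the convective mean curvature flow, as long as the latter is smooth. The rate of convergence is optimal for $\gamma<1/\alpha$. If $\gamma>2/\alpha$, there are such solutions that converge instead to the flow with three times the surface tension. Both proofs use a weighted monotonicity formula around a hypersurface that moves with the velocity of the diffuse model.

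## 1 Introduction, Main Results, and Overview

The boundary between two immiscible viscous fluids can be modelled as a hypersurface. It can also be modelled as a layer, of thickness proportional to a small parameter $\varepsilon$, across which an order parameter passes from $-1$ to $1$. A model of the second kind is justified by showing that its solutions approach those of the first kind as $\varepsilon\to0$. This article asks for which initial values that is true.

Abels and Liu [3] proved convergence for a Stokes/Allen–Cahn system in two dimensions and for short times. Their initial values differ from the optimal profile by $O(\varepsilon^{5/2})$ in $L^2$. The method, based on matched asymptotics and a spectral estimate, was extended in [1, 2] to the Navier–Stokes equations with variable viscosity, to three dimensions, and to the whole life span of the limit. Hensel and Liu [16] obtained optimal rates in two and three dimensions by the relative energy method of [13]. All of these results start from a single layer with nearly optimal profile. Liu and Tonegawa [20] proved global convergence in two dimensions, assuming convergence of the initial energy. Their limit is a varifold solution, in which the interface may carry an integer multiplicity.

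For the Allen–Cahn equation alone, the comparison principle makes the shape of the initial layer irrelevant for the limit motion, cf. [9]. For the coupled system there is an obstruction. A pair of additional layers cannot be seen in the limit of the order parameter, but it exerts a capillary force on the fluid. Interfaces of higher multiplicity do occur for the Allen–Cahn equation [7], and neighboring layers attract each other with a force that is exponentially small in their distance [8, 11, 24]. We identify the width at which this attraction ceases to remove the additional layers.

Let $\Omega\subseteq\mathbb R^n$, $n\ge2$, be a bounded smooth domain. We study the system of [3]:

$$
\begin{aligned}
-\Delta v_\varepsilon+\nabla p_\varepsilon&=-\varepsilon\operatorname{div}(\nabla c_\varepsilon\otimes\nabla c_\varepsilon),\qquad \operatorname{div}v_\varepsilon=0,\\
\partial_tc_\varepsilon+v_\varepsilon\cdot\nabla c_\varepsilon&=\Delta c_\varepsilon-\varepsilon^{-2}f'(c_\varepsilon),\\
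(v_\varepsilon,c_\varepsilon)|_{\partial\Omega}&=(0,-1),\qquad c_\varepsilon|_{t=0}=c_{0,\varepsilon}.
\end{aligned}\tag{1.1}
$$

With $e=\frac\varepsilon2|\nabla c_\varepsilon|^2+\frac1\varepsilon f(c_\varepsilon)$ and $\mu=-\varepsilon\Delta c_\varepsilon+\frac1\varepsilon f'(c_\varepsilon)$, its solutions satisfy

$$\frac d{dt}\int_\Omega e=-\int_\Omega\Big(|\nabla v_\varepsilon|^2+\frac{\mu^2}\varepsilon\Big).\tag{1.2}$$

The sharp interface model with surface tension $\bar\sigma>0$ is

$$
\begin{aligned}
-\Delta v+\nabla p=0,\quad \operatorname{div}v&=0&&\text{in }\Omega^\pm(t),\\
[v]=0,\quad[2Dv-pI]\mathbf n&=-\bar\sigma H\mathbf n,\quad V-\mathbf n\cdot v=H&&\text{on }\Gamma_t,\\
v&=0&&\text{on }\partial\Omega.
\end{aligned}\tag{1.3}
$$

Here $\overline{\Omega^+(t)}\subset\Omega$, $\Gamma_t=\partial\Omega^+(t)$, $\Omega^-(t)=\Omega\setminus\overline{\Omega^+(t)}$, and $Dv$ is the symmetric gradient. The normal $\mathbf n$ points into $\Omega^+(t)$. The jump $[\cdot]$, the normal velocity $V$ and the mean curvature $H$ refer to $\mathbf n$. A solution on $[0,T_0]$ is called *smooth* if $\Gamma_t$ evolves smoothly and $v,p$ are smooth up to the boundary of each phase. We put $\bar c=\pm1$ in $\Omega^\pm(t)$ and write $|\Gamma_t|$ for the area.

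The potential $f$ is smooth and even, and

$$f(\pm1)=f'(\pm1)=0,\quad \alpha:=\sqrt{f''(\pm1)}>0,\quad f>0\text{ on }(-1,1),\quad f'>0\text{ on }(1,\infty).$$

The optimal profile $\theta_0$ solves $\theta_0'=\sqrt{2f(\theta_0)}$, $\theta_0(0)=0$, and $\sigma=\int_{\mathbb R}(\theta_0')^2$. We fix $M\ge2$ and $\kappa\in(0,1)$ with $f'<0$ on $[\kappa,1)$. For $f(c)=\frac18(1-c^2)^2$ we have $\alpha=1$, and every $\kappa$ is allowed.

Let $\ell_\varepsilon\ge\varepsilon$. Functions $c_{0,\varepsilon}\in C^\infty(\overline\Omega)$ with $c_{0,\varepsilon}|_{\partial\Omega}=-1$ are called *initial values of width $\ell_\varepsilon$* if $|c_{0,\varepsilon}|\le M$ and, up to a set of measure $o(\varepsilon^n)$,

$$\pm c_{0,\varepsilon}(x)\ge\kappa\qquad\text{for }x\in\Omega^\pm(0)\text{ with }\operatorname{dist}(x,\Gamma_0)\ge\ell_\varepsilon .\tag{1.4}$$

No bound on the energy or on any derivative is assumed. Our main results are:

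**Theorem 1.1.** *There is $K=K(n)$ with the following property. Let $(v,p,\Gamma)$ be a smooth solution of (1.3) on $[0,T_0]$ with $\bar\sigma=\sigma$. Let $c_{0,\varepsilon}$ be initial values of width $\ell_\varepsilon$, where*

$$t_\varepsilon:=|\ln\varepsilon|^K\varepsilon^2\exp(\alpha\ell_\varepsilon/\varepsilon)\to0\qquad\text{as }\varepsilon\to0.$$

*Then for small $\varepsilon$ the solution of (1.1) exists globally, and for $1\le q<\frac n{n-1}$*

$$\sup_{t_\varepsilon\le t\le T_0}\|c_\varepsilon-\bar c\|_{L^2(\Omega)}^2+\|v_\varepsilon-v\|_{L^2(t_\varepsilon,T_0;L^q(\Omega))}+\|\sqrt t\,\nabla(v_\varepsilon-v)\|_{L^2(\Omega\times(t_\varepsilon,T_0))}\le C(\ell_\varepsilon+t_\varepsilon).\tag{1.5}$$

*Moreover, $\int_\Omega e(t)-\sigma|\Gamma_t|\to0$ uniformly on $[t_\varepsilon,T_0]$. For every $t\in(0,T_0]$ we have $c_\varepsilon(t)\to\pm1$ locally uniformly in $\Omega^\pm(t)$, and $\varepsilon\nabla c_\varepsilon\otimes\nabla c_\varepsilon\rightharpoonup\sigma\,\mathbf n\otimes\mathbf n\,\mathcal H^{n-1}|_{\Gamma_t}$ as measures.*

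**Theorem 1.2.** *Let $m\ge3$ be odd, let $\gamma>(m-1)/\alpha$, and let $(v,p,\Gamma)$ be a smooth solution of (1.3) on $[0,T_0]$ with $\bar\sigma=m\sigma$. Then there are $T\in(0,T_0]$ and initial values of width $\gamma\varepsilon|\ln\varepsilon|$ such that, for $0<t\le T$ and $1\le q<\frac n{n-1}$,*

$$c_\varepsilon(t)\to\bar c(t)\text{ in }L^2(\Omega),\qquad v_\varepsilon(t)\to v(t)\text{ in }L^q(\Omega),\qquad\int_\Omega e(t)\to m\sigma|\Gamma_t|.$$

**Remark 1.3.**

1. For $\ell_\varepsilon=\gamma\varepsilon|\ln\varepsilon|$ we have $t_\varepsilon=|\ln\varepsilon|^K\varepsilon^{2-\alpha\gamma}$. So the expected limit is attained for all data if $\gamma<2/\alpha$, and not for all data if $\gamma>2/\alpha$.

2. Shrinking spheres with $v=0$ solve (1.3) for every $\bar\sigma$. For them the limit in Theorem 1.2 has the wrong surface energy. In general the interface itself is wrong. Two solutions with surface tensions $\sigma$ and $3\sigma$ and the same $\Gamma_0$ have initial velocity fields $v$ and $3v$. Since $\int|\nabla v|^2=\sigma\int_{\Gamma_0}H\,v\cdot\mathbf n$, their initial normal velocities agree only if $v=0$, that is, if $H$ is locally constant on $\Gamma_0$.

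3. If $\ell_\varepsilon\le\gamma\varepsilon|\ln\varepsilon|$ with $\gamma<1/\alpha$, the bound in (1.5) is $C\ell_\varepsilon$. This cannot be improved, because (1.4) fixes the position of the interface only up to $\ell_\varepsilon$.

4. The closeness assumption of [3, Theorem 1.1] implies (1.4) with $\ell_\varepsilon=C\varepsilon$. The estimates of higher order in [1, 2, 3] compare $c_\varepsilon$ with a specially constructed profile, and we do not recover them. We also do not treat inertia, variable viscosity, or the borderline case $\gamma=2/\alpha$.

The difficulty in Theorem 1.1 is the following. While additional layers are present, the fluid has the wrong velocity. Near the critical width it carries the layers over a distance much larger than $\ell_\varepsilon$ before they disappear. We therefore follow them with a hypersurface $\widetilde\Gamma_t$ that moves by mean curvature plus $v_\varepsilon$, and show that they stay within distance $\ell_\varepsilon+C\varepsilon$ of it. The same estimate bounds the space-time integral of the discrepancy by $\varepsilon^2$, up to logarithms. A normal segment that meets three layers carries a discrepancy, or a related defect, of order at least $\exp(-\alpha\ell_\varepsilon/\varepsilon)$. Hence only one layer is left at time $t_\varepsilon$, and a relative energy argument applies. For Theorem 1.2 we use the same estimate with a weight that has one minimum for each layer.

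Several tools are adapted from earlier work:

- the barriers are those of Fife and McLeod [12], and the bound for the discrepancy starts from Modica's inequality [22];
- the monotonicity formula is due to Huisken [17] and Ilmanen [18], cf. [23] for transport terms;
- its use with height weights, and the estimate of the excess area in Lemma 5.3, follow ideas from the regularity theory of Brakke flows [6, 19];
- the relative energy is that of [13, 16].

Section 2 collects preliminary estimates, and Section 3 treats the discrepancy and the density of the energy. The hypersurface $\widetilde\Gamma_t$ is studied in Section 4. The two theorems are proved in Sections 5 and 6. Two proofs concerning times of order $\varepsilon^2$ are given in the Appendix.

## 2 Preliminaries

### 2.1 Coordinates and Notation

Throughout, $(v,p,\Gamma)$ is a smooth solution of (1.3) for some $\bar\sigma$, and the initial values have width $\ell_\varepsilon\le C\varepsilon|\ln\varepsilon|$. This covers both theorems. We always take $\varepsilon$ small, write $c=c_\varepsilon$, and put

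$$\Lambda=|\ln\varepsilon|^2,\qquad t_0=\varepsilon^2\Lambda,\qquad L=\ell_\varepsilon/\varepsilon .$$

The letters $a$ and $C$ denote small and large positive constants that are independent of $\varepsilon$ and may change from line to line. We write $X\lessapprox Y$ if $X\le\Lambda^jY$ for some $j$ depending only on $n$. A quantity is *negligible*, or $O(\varepsilon^\infty)$, if it is $O(\varepsilon^j)$ for every $j$. Integrals without a domain are taken over $\Omega$.

Choose $\delta>0$ such that each $\Gamma_t$ has a tubular neighborhood of width $3\delta$ in $\Omega$. Let $d$ be a smooth truncation of the signed distance to $\Gamma_t$, positive in $\Omega^+(t)$. The truncating function is odd, has derivative in $[0,1]$, is the identity on $[0,\delta]$, and is constant on $[2\delta,\infty)$. We extend $\mathbf n=\nabla d$ and $H=-\Delta d$ to $\Omega$, and put $d_0=d(\cdot,0)$.

We write $2f=s^2$, where $s(r)=(1-r^2)\hat s(r)$ with $\hat s$ smooth, even and positive. The discrepancy and the stress tensor are

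$$\xi=\tfrac\varepsilon2|\nabla c|^2-\tfrac1\varepsilon f(c),\qquad \mathbf T=eI-\varepsilon\nabla c\otimes\nabla c .$$

Then $\operatorname{div}\mathbf T=\mu\nabla c$ and $\partial_tc+v_\varepsilon\cdot\nabla c=-\mu/\varepsilon$.

The Green matrix $G$ of the Stokes system in $\Omega$ satisfies $|\nabla_xG|+|\nabla_yG|\le C|x-y|^{1-n}$ and $|\nabla_x\nabla_yG|\le C|x-y|^{-n}$, cf. [10, 15]. The force in (1.1) equals $\mu\nabla c$ up to a gradient. Hence

$$|v_\varepsilon(x)|\le C\int\frac{\varepsilon|\nabla c|^2}{|x-y|^{n-1}}\,dy,\qquad|\nabla v_\varepsilon(x)|\le C\int\frac{|\mu||\nabla c|}{|x-y|^{n-1}}\,dy.\tag{2.1}$$

By the $L^q$-theory of the Stokes system [14, Section IV.6],

$$\|v_\varepsilon\|_{W^1_q}\le C_q\,\varepsilon\|\nabla c\|_{L^{2q}}^2,\qquad1<q<\infty.\tag{2.2}$$

### 2.2 Uniform Bounds and Barriers

The first two lemmas are proved in the Appendix.

**Lemma 2.1.** *The solution of (1.1) is global, is smooth for $t>0$, and satisfies $|c|\le M$. For $t\ge t_0$ we have $|c|\le1+O(\varepsilon^\infty)$. For $t\ge\varepsilon^2$,*

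$$\|\nabla c\|_{L^\infty}+\|v_\varepsilon\|_{W^1_{2n}}+\|v_\varepsilon\|_{C^{1/2}}\le C/\varepsilon,\tag{2.3}$$

*and for either sign*

$$\varepsilon|\nabla c(x,t)|\le C\sup\{|c(y,t')\mp1|:\ |y-x|\le\varepsilon,\ t-\varepsilon^2/2\le t'\le t\}.\tag{2.4}$$

*If $|\nabla c_{0,\varepsilon}|\le C/\varepsilon$, the bounds for $v_\varepsilon$ hold for all $t\ge0$.*

**Lemma 2.2.** *For every $\eta>0$ there are $A,C\ge1$ such that at time $A\varepsilon^2$ we have $|c|\le1+\eta$ in $\Omega$, and $\pm c\ge1-\eta$ where $\pm d_0\ge\ell_\varepsilon+C\varepsilon$.*

Let $S_t=\{x\in\Omega:|c(x,t)|<\kappa\}$.

**Lemma 2.3.** *(a) If $t\ge\varepsilon^2$ and $|c(x,t)|\le\kappa$, then $B_{a\varepsilon}(x)\subset\Omega$ and $e\ge a/\varepsilon$ on this ball.*

*(b) If $t\ge2t_0$ and $B_{\varepsilon\Lambda}(x)\cap S_{t'}=\emptyset$ for $t-t_0\le t'\le t$, then $1-|c|$ and $\nabla c$ are negligible at $(x,t)$.*

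**Proof:** Part (a) follows from (2.3). In the cylinder in (b), the function $|1-|c||$ is a subsolution for $\partial_t+v_\varepsilon\cdot\nabla-\Delta+a\varepsilon^{-2}$, and it vanishes on $\partial\Omega$. Since $|v_\varepsilon|\le C/\varepsilon$, for small $a'$ it is bounded at $(y,t')$ by the supersolution

$$C\exp\big(-a'(t'-t+t_0)/\varepsilon^2\big)+C\exp\big(a'\sqrt{1+|y-x|^2/\varepsilon^2}-a'\Lambda\big).$$

Now use (2.4). ∎

**Lemma 2.4.** *We have $\int_{\varepsilon^2}^{3t_0}\|v_\varepsilon\|_{L^\infty}dt\le C\varepsilon$. Put $\ell(t)=\ell_\varepsilon+Ct+\int_{t_0}^t\|v_\varepsilon\|_{L^\infty}$. For $t\ge t_0$, as long as $\ell(t)\le\delta/4$,*

$$|c-\operatorname{sign}d_0|+\varepsilon|\nabla c|\le C\exp\big(-\alpha(|d_0|-\ell(t))_+/\varepsilon\big)+O(\varepsilon^\infty).\tag{2.5}$$

**Proof:** Since $f''(\pm1)>0$ and $\theta_0'>0$, there is $\beta_0>0$ with $f'(\theta_0-\beta)-f'(\theta_0)\le-2a\beta+C\beta\theta_0'$ for $0\le\beta\le2\beta_0$. For functions $\mathsf d(x)$, $b(t)$, $\beta(t)$ let $\underline c=\theta_0((\mathsf d-b)/\varepsilon)-\beta$. Then

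$$
\begin{aligned}
\varepsilon^2(\partial_t+v_\varepsilon\cdot\nabla-\Delta)\underline c+f'(\underline c)\le{}&\theta_0'\big(\varepsilon(-b'+v_\varepsilon\cdot\nabla\mathsf d-\Delta\mathsf d)+C\beta\big)\\
&+\theta_0''(1-|\nabla\mathsf d|^2)-\varepsilon^2\beta'-2a\beta.
\end{aligned}\tag{2.6}
$$

Take $A$ from Lemma 2.2 with $\eta=\beta_0/2$, and choose

$$\mathsf d=d_0,\quad\beta=\beta_0\exp(-a(t/\varepsilon^2-A))+\exp(-\Lambda),\quad b'=\|v_\varepsilon\|_{L^\infty}+C+C\beta/\varepsilon,\quad b(A\varepsilon^2)=\ell_\varepsilon+C\varepsilon .$$

While $b\le\delta/2$, the term with $\theta_0''$ is $O(\exp(-a/\varepsilon))$, so $\underline c$ is a subsolution. It lies below $c$ at time $A\varepsilon^2$ and on $\partial\Omega$. In the same way $c\le\theta_0((d_0+b)/\varepsilon)+\beta$. With (2.3) and (2.4) we get

$$|c-\operatorname{sign}d_0|+\varepsilon|\nabla c|\le C\beta+C\exp(-\alpha(|d_0|-b)_+/\varepsilon).$$

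By (2.1), $\|v_\varepsilon\|_{L^\infty}\le C\beta^2/\varepsilon+C|\ln\varepsilon|\,b/\varepsilon$. While $b\le\varepsilon\Lambda$ and $t\le3t_0$, the time integral of this bound is at most $C\varepsilon$, and so $b\le\ell_\varepsilon+C\varepsilon<\varepsilon\Lambda$. This proves the first claim. The second follows because $b\le\ell(t)+C\varepsilon$ and $\beta$ is negligible for $t\ge t_0$. ∎

### 2.3 An Estimate on Normal Segments

Fix a time. Let $\Sigma$ be a closed smooth hypersurface with a tubular neighborhood of width $2\lambda\ge8\varepsilon$ in $\Omega$, and with principal curvatures bounded by $K_\Sigma\le1/(4\lambda)$. We extend its unit normal $\nu$ constantly along normals. Assume that $c(y\pm\lambda\nu)\mp1$ is negligible for $y\in\Sigma$, and that $\nabla c$ is negligible outside the tube $U$ of width $\lambda$. Put

$$\mathfrak t=\varepsilon\big(|\nabla c|^2-(\nu\cdot\nabla c)^2\big),\qquad g=\varepsilon^2\partial_\nu^2c-f'(c),$$

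and, for $y\in\Sigma$,

$$\mathfrak m(y)=\int_{-\lambda}^\lambda e(y+r\nu)\,dr,\qquad\mathfrak b(y)=\varepsilon^2+\int_{-\lambda}^\lambda\Big(\mathfrak t+|\xi|+\frac{g^2}\varepsilon\Big)(y+r\nu)\,dr .$$

Since $e\ge|s(c)\partial_\nu c|$, we have $\mathfrak m\ge\sigma-O(\varepsilon^\infty)$. The constant $2/\alpha$ comes from part (a) of the next lemma.

**Lemma 2.5.** *(a) The bound $\mathfrak m(y)\le\sigma+C\mathfrak b(y)$ holds in each of the following two cases:*

- *$\mathfrak m(y)\le\frac52\sigma$;*
- *all zeros of $r\mapsto c(y+r\nu)$ lie in $[-\varepsilon L',\varepsilon L']$, and $\mathfrak b(y)\le a\exp(-\alpha L')$.*

*(b) For concentric balls with $r\ge4\varepsilon$,*

$$\int_{U\cap B_r}\frac{g^2}\varepsilon\le C\int_{U\cap B_{2r}}(\mathfrak t+\varepsilon^2K_\Sigma^2e)+C\int_{\Omega\cap B_{2r}}\varepsilon\mu^2+O(\varepsilon^\infty).$$

**Proof:** (a) We may assume that $\mathfrak b=\mathfrak b(y)$ is small. Let $u(z)=c(y+\varepsilon z\nu)$ and $p_\pm=u'\pm s(u)$. Then

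$$p_\pm'=\pm s'(u)p_\pm+g,\qquad\int(|p_+p_-|+g^2)\,dz\le C\mathfrak b .$$

For $z,z'$ in a unit interval $I$, Gronwall's inequality gives $|p_\pm(z)|\le C|p_\pm(z')|+C\|g\|_{L^2(I)}$. Take the minimum over the two signs, square, and integrate in $z'$. This gives

$$\sup_I\big(|u'|-|s(u)|\big)^2\le C\int_I(|p_+p_-|+g^2).\tag{2.7}$$

Let $\eta=C_1\sqrt{\mathfrak b}$ with $C_1$ large. By (2.7), $u'\ne0$ on $\{|u|\le1-\eta\}$. This set therefore consists of an odd number $j$ of intervals, on each of which $u$ runs monotonically between $\pm(1-\eta)$.

We claim that $j=1$. In the first case this follows from $\mathfrak m\ge j(\sigma-C\eta^2)$. In the second case we use that, by (2.7), consecutive zeros of $u$ have distance at least

$$2\int_0^{1-\eta}\frac{dr}{s(r)+C\sqrt{\mathfrak b}}\ge\frac1\alpha\ln\frac1{\mathfrak b}-C .$$

Three zeros would give $L'\ge\frac1\alpha\ln\frac1{\mathfrak b}-C$, which is excluded if $a$ is small.

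On the single transition interval, (2.7) shows that $\int(\frac12u'^2+f(u))\le\sigma+C\mathfrak b$. On the two remaining intervals we test $u''-f'(u)=g$ with $u\mp1$. The boundary terms are $O(\mathfrak b)$, and so $\int(u'^2+(u\mp1)^2)\le C\mathfrak b$ there. The tangential part of $e$ contributes at most $\mathfrak b$. This proves (a).

(b) Let $u(y)=c(x_0+\varepsilon y)$ with $x_0\in U$, so that $\Delta u=f'(u)-\varepsilon\mu$. For a constant unit vector $\boldsymbol\tau$, Caccioppoli's inequality gives

$$\int_{B_1}|\nabla\partial_{\boldsymbol\tau}u|^2\le C\int_{B_2}\big((\partial_{\boldsymbol\tau}u)^2+\varepsilon^2\mu^2\big).$$

Let $\boldsymbol\tau_i$ be an orthonormal basis of $\nu(x_0)^\perp$. On $B_2$ we have $\nu=\nu(x_0)+O(\varepsilon K_\Sigma)$. Hence

$$g=-\varepsilon\mu-\sum_i\partial_{\boldsymbol\tau_i}^2u+O(\varepsilon K_\Sigma|\nabla^2u|),\qquad(\partial_{\boldsymbol\tau_i}u)^2\le C\varepsilon(\mathfrak t+\varepsilon^2K_\Sigma^2e).$$

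Sum over a covering by balls of radius $\varepsilon$ with bounded overlap. ∎

## 3 Estimates of the Discrepancy and the Density

Let

$$\rho_{x,r}(y)=(4\pi r^2)^{-\frac{n-1}2}\exp\Big(-\frac{|x-y|^2}{4r^2}\Big),\quad\Theta(x,r,t)=\int\rho_{x,r}\,e(t),\quad\Theta(t)=\sup_{x,\ r\ge\varepsilon}\Theta(x,r,t).$$

By Lemma 2.4, $\Theta(t)\le C|\ln\varepsilon|$ on $[t_0,3t_0]$. Let $T^*\in(3t_0,T_0]$ be the largest time such that

$$\Theta(t)\le\Lambda^2\quad\text{and}\quad S_t\subset\{|d|\le\delta/2\}\qquad\text{for }t_0\le t\le T^*.\tag{3.1}$$

Splitting the first integral in (2.1) into $B_\varepsilon(x)$ and dyadic annuli, we find

$$\|v_\varepsilon(t)\|_{L^\infty}\le C+C|\ln\varepsilon|\Theta(t)\le\Lambda^3\qquad\text{for }t_0\le t\le T^*.\tag{3.2}$$

By Lemma 2.3, $e$ is negligible on $\{|d|\ge\delta\}$ for $2t_0\le t\le T^*$.

### 3.1 The Positive Part of the Discrepancy

**Lemma 3.1.** *On $[3t_0,T^*]$ we have $\|\xi_+\|_{L^{2n}}\le C$. Moreover, there is $a_0>0$ with the following property. Let $3t_0\le t'<t''\le T^*$, and let $0<\omega\le\varepsilon^{-C}$ satisfy*

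$$\omega(x,t)\le C\omega(y,\bar t)\exp\big(a_0|x-y|/\varepsilon+a_0(t-\bar t)/\varepsilon^2\big)\qquad\text{for }t'-t_0\le\bar t\le t\le t''.$$

*Then*

$$\int_{t'}^{t''}\!\!\int\omega\xi_+\le C\varepsilon^2\sup_{[t',t'']}\Big(\int\omega e\Big)^{1/2}\int_{t'-t_0}^{t''}\Big(\int\omega e|\nabla v_\varepsilon|^2\Big)^{1/2}dt+O(\varepsilon^\infty).\tag{3.3}$$

**Proof:** Let $Z=\varepsilon|\nabla c|-s(c)$. Then $\xi_+\le CZ_+\sqrt{e/\varepsilon}\le CZ_+/\varepsilon$. We use the variables $(y,\tau)=(x/\varepsilon,t/\varepsilon^2)$, in which we write $u$ for $c$. Put $\mathbf b=\varepsilon v_\varepsilon$ and $\mathcal P=\partial_\tau+\mathbf b\cdot\nabla-\Delta$.

*Step 1: $Z_+\to0$ uniformly on $[2t_0,T^*]$.* Suppose not. By (3.2) and parabolic regularity, translates of $u$ converge to a solution of $\partial_\tau u=\Delta u-f'(u)$ on $\mathbb R^n\times(-\infty,0]$. This solution has $|u|\le1$, and $W=\frac12|\nabla u|^2-f(u)$ has a positive supremum. After passing to a further limit of translates, the supremum is attained at $(0,0)$. Since $\nabla^2u\,\nabla u=\nabla W+f'\nabla u$, we have on $\{W>0\}$

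$$(\partial_\tau-\Delta)W=f'(u)^2-|\nabla^2u|^2\le-2f'(u)\,\nabla u\cdot\nabla W/|\nabla u|^2 .$$

By the strong maximum principle, $W(\cdot,0)$ is constant. So $|\nabla u(\cdot,0)|$ has a positive lower bound on $\mathbb R^n$, which is impossible for a bounded function.

*Step 2: a supersolution.* Kato's inequality and $f'=ss'$ give

$$\mathcal PZ+\big(s'(u)^2-s''(u)|\nabla u|\big)Z\le|\nabla\mathbf b||\nabla u|.$$

Let $\Phi(u)=\int_u^1r\hat s(r)\,dr$ and $\phi=\Phi/s$. The function $\phi$ is smooth and positive, and

$$(s'^2-ss'')\phi-ss'\phi'-s^2\phi''=-s^2(\Phi'/s)'=(1+u^2)\hat s^2>0 .$$

We also have $\mathcal P\phi(u)=-ss'\phi'-\phi''|\nabla u|^2$. Define $\mathcal V=s'^2-s''|\nabla u|$ on $\{Z>0\}$, and let $\mathcal V$ be a large constant elsewhere. On $\{Z>0\}$, Step 1 gives $|\nabla u|=s+o(1)$. Therefore

$$(\mathcal P+\mathcal V)Z_+\le|\nabla\mathbf b||\nabla u|,\qquad(\mathcal P+\mathcal V)\phi(u)\ge a\phi(u).$$

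*Step 3: the kernel.* The coefficients of $\mathcal P+\mathcal V$ are bounded. By Aronson's estimate [5], its Dirichlet Green function at distance $|y|$ and time lag $\tau$ is at most $C\tau^{-n/2}\exp(C\tau-a|y|^2/\tau)$. Comparison with $C\phi(u)\exp(-a\tau)$ also bounds it by $C\exp(-a\tau)$ for $\tau\ge1$. A weighted geometric mean of the two bounds gives $C\tau^{-n/2}\exp(-a\tau-a|y|^2/\tau)$.

We apply Duhamel's formula on $[t-t_0,t]$. By comparison with $\phi(u)$, the initial and boundary values make a negligible contribution. In the original variables,

$$Z_+(x,t)\le C\int_0^{t_0}\!\!\int\tau^{-\frac n2}\exp\Big(-\frac{a\tau}{\varepsilon^2}-\frac{a|x-y|^2}\tau\Big)\big(\varepsilon|\nabla c||\nabla v_\varepsilon|\big)(y,t-\tau)\,dy\,d\tau+O(\varepsilon^\infty).$$

Young's inequality and (2.3) give $\|Z_+\|_{L^{2n}}\le C\varepsilon$. For small $a_0$, Young's inequality also gives

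$$\|\sqrt\omega Z_+(t)\|_{L^2}\le C\sqrt\varepsilon\int_0^{t_0}\exp(-a\tau/\varepsilon^2)\,\|\sqrt{\omega e}\,\nabla v_\varepsilon\|_{L^2}(t-\tau)\,d\tau+O(\varepsilon^\infty).$$

Integration in $t$ and the Cauchy–Schwarz inequality yield (3.3). ∎

### 3.2 The Monotonicity Formula

For smooth $\Phi$ we have

$$\frac d{dt}\int\Phi e=\int\Big(e\,\partial_t\Phi-\Phi\frac{\mu^2}\varepsilon+\mu\nabla c\cdot\nabla\Phi\Big)+\mathcal T(\Phi),\tag{3.4}$$

where, because $\operatorname{div}\mathbf T=\mu\nabla c$ and $\operatorname{div}v_\varepsilon=0$,

$$\mathcal T(\Phi)=-\int(v_\varepsilon\cdot\nabla c)(\Phi\mu-\varepsilon\nabla c\cdot\nabla\Phi)=\int\big(e\,v_\varepsilon\cdot\nabla\Phi-\varepsilon\Phi\,\nabla c\otimes\nabla c:\nabla v_\varepsilon\big).\tag{3.5}$$

Let $\rho=\rho_{x,\sqrt\tau}$ with $\tau=t^\sharp-t>0$. Let $\Phi=\varphi\rho$, where $\varphi$ has compact support in $\Omega$. We write $\nabla\Phi=(\rho\nabla\varphi-\varphi\nabla\rho)+2\varphi\nabla\rho$ and integrate the first part by parts against $\operatorname{div}\mathbf T$. Since

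$$e\,\partial_t\rho+\mathbf T:\nabla^2\rho=\frac{\rho\xi}{2\tau}-\frac{\varepsilon(\nabla c\cdot\nabla\rho)^2}\rho,$$

we obtain

$$\frac d{dt}\int\varphi\rho e=\int\rho\big(e\,\partial_t\varphi-\mathbf T:\nabla^2\varphi\big)+\int\varphi\rho\Big(\frac\xi{2\tau}-\frac{(\mu-\varepsilon\nabla c\cdot\nabla\ln\rho)^2}\varepsilon\Big)+\mathcal T(\varphi\rho).\tag{3.6}$$

By Lemma 3.1 and Hölder's inequality, on $[3t_0,T^*]$

$$\int\rho\,\xi_+/\tau\le C\tau^{-3/4}.\tag{3.7}$$

**Lemma 3.2.** *Let $T_1=\Lambda^{-9}$. Then $T^*>T_1$. Uniformly for $x\in\mathbb R^n$, $r\ge\varepsilon$, and $3t_0\le t'\le t\le T^*$ with $t-t'\le T_1$,*

$$\Theta(x,r,t)\le\Theta\big(x,\sqrt{r^2+t-t'},t'\big)+o(1).\tag{3.8}$$

**Proof:** In (3.6) take $t^\sharp=t+r^2$ and a fixed cutoff $\varphi$ that equals $1$ on all the sets $\{|d|<\delta\}$. The first expression in (3.5) is absorbed by the square, at the cost of $\Lambda^6\int\varphi\rho e$ and a negligible term. By (3.1) and (3.7), the total error is at most $\Lambda^8T_1+CT_1^{1/4}+O(\varepsilon^\infty)=o(1)$. This proves (3.8).

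Up to time $\min(T^*,T_1)$ it follows that $\Theta(t)\le C|\ln\varepsilon|$. By (2.5) and (3.2), we also have $|c|>\kappa$ where $|d|\ge\delta/4$. So (3.1) persists beyond that time. ∎

## 4 The Auxiliary Interface

### 4.1 A Parabolic Equation on the Evolving Hypersurface

For $t\ge t_0$ let $\widetilde\Gamma_t$ be the hypersurface that starts from $\widetilde\Gamma_{t_0}=\Gamma_{t_0}$ and whose normal velocity is its mean curvature plus the normal component of $v_\varepsilon$. We write it as a graph $\{y+h(y,t)\mathbf n:y\in\Gamma_t\}$. With the normal time derivative $D_t$, the equation for $h$ reads

$$D_th-\Delta_{\Gamma_t}h=\mathcal G:=\mathsf a_2:\nabla^2h+\mathsf a_0+\mathsf a_1\cdot\big(v_\varepsilon(y+h\mathbf n,t)-v(y,t)\big),\qquad h(\cdot,t_0)=0.\tag{4.1}$$

The $\mathsf a_i$ are smooth functions of $(y,t,h,\nabla h)$ and do not depend on $\varepsilon$. Because of (1.3), $\mathsf a_0$ and $\mathsf a_2$ vanish for $(h,\nabla h)=0$. Since $v_\varepsilon$ is smooth, (4.1) has a smooth local solution.

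**Lemma 4.1.** *As long as $t\le T^*$ and $\|h\|_{C^1}\le\Lambda^{-1}$, the solution $h$ can be continued, and*

$$\|h\|_{C^2}+\|D_th\|_{C^0}\lessapprox1,\qquad\|h(t)\|_{C^1}\lessapprox\sqrt t .$$

**Proof:** All norms in this proof are spatial norms, maximized over time. We use the estimate $\|h\|_{C^{5/2}}\le C\|\mathcal G\|_{C^{1/2}}$, cf. [21, Section 5.1]. By interpolation, $\|h\|_{C^{3/2}}\|h\|_{C^2}\le C\|h\|_{C^1}\|h\|_{C^{5/2}}$ and $\|h\|_{C^{3/2}}\le C\|h\|_{C^{5/2}}^{1/3}$. With (2.3) this gives

$$\|\mathcal G\|_{C^{1/2}}\le C\Lambda^{-1}\|h\|_{C^{5/2}}+C\varepsilon^{-1}\big(1+\|h\|_{C^{5/2}}^{1/3}\big).$$

Hence $\|h\|_{C^{5/2}}+\|\mathcal G\|_{C^{1/2}}\le C\varepsilon^{-3/2}$, which allows continuation. The smoothing estimates for the heat equation now give

$$\|h\|_{C^2}\le C\int_0^{T_0}\min\big(\tau^{-1}\|\mathcal G\|_{C^0},\,\tau^{-3/4}\varepsilon^{-3/2}\big)\,d\tau\le C|\ln\varepsilon|\,\|\mathcal G\|_{C^0}+C.$$

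By (3.2), $\|\mathcal G\|_{C^0}\le C\Lambda^{-1}\|h\|_{C^2}+C\Lambda^3$. Therefore $\|h\|_{C^2}+\|\mathcal G\|_{C^0}\le\Lambda^4$. Finally, $\|h(t)\|_{C^1}\le C\sqrt t\,\|\mathcal G\|_{C^0}$. ∎

Let $\tilde d$ be the signed distance to $\widetilde\Gamma_t$, let $\tilde\pi$ be the projection onto it, and let $\tilde A$ be its second fundamental form. By Lemma 4.1, $\tilde d$ is smooth in a tube much wider than $U_t=\{|\tilde d|\le4\varepsilon\Lambda\}$. In $U_t$ the function $\mathcal R=\partial_t\tilde d+v_\varepsilon\cdot\nabla\tilde d-\Delta\tilde d$ satisfies

$$|\mathcal R|\le|v_\varepsilon-v_\varepsilon\circ\tilde\pi|+C|\tilde d|\,|\tilde A\circ\tilde\pi|^2 .\tag{4.2}$$

We call $t_*\in[3t_0,T^*]$ *regular* if

$$\|h\|_{C^1}\le\Lambda^{-1}\quad\text{and}\quad S_t\subset\{|\tilde d|\le\varepsilon\Lambda\}\qquad\text{for }t_0\le t\le t_* .$$

On $[t_0,3t_0]$ we have $|\tilde d-d_0|\le\varepsilon$ near $\Gamma_0$, so $3t_0$ is regular by Lemma 2.4.

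Let $t_*$ be regular and $2t_0\le t\le t_*$. By Lemma 2.3, $c\mp1$ and $\nabla c$ are negligible where $\pm\tilde d\ge3\varepsilon\Lambda$; the signs follow by continuity in time. So Section 2.3 applies with $\Sigma=\widetilde\Gamma_t$ and $\lambda=4\varepsilon\Lambda$. In the rest of this section, $\mathfrak t$, $\mathfrak m$ and $\mathfrak b$ refer to this choice. Since $|U_t\cap B_r|\le C\min(r,\varepsilon\Lambda)r^{n-1}$, we also have

$$\Theta(t)\le C\Lambda,\qquad\frac1\varepsilon\int_{U_t}|x-y|^{1-n}\,dx\lessapprox1\quad\text{for all }y.\tag{4.3}$$

### 4.2 The Weighted Estimate

**Proposition 4.2.** *Let $t_*$ be regular, $3t_0\le t'\le t_*$ and $x_*\in\Omega$. Put $\rho=\rho_{x_*,\sqrt\tau}$ with $\tau=t_*+\varepsilon^2-t$. Then*

$$\int_{t'}^{t_*}\Big(\int_{U_t}\rho\,(\mathfrak t+|\xi|)+\int\rho\,\varepsilon\mu^2\Big)dt\lessapprox\varepsilon^2 .\tag{4.4}$$

*Let $F\ge0$ be of class $C^2$, with $F+\varepsilon|F'|+\varepsilon^2|F''|\le C\Lambda^3$ on $[-4\varepsilon\Lambda,4\varepsilon\Lambda]$. Then*

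$$\Big[\int_{U_t}F(\tilde d)\rho e\Big]_{t=t'}^{t=t_*}\lessapprox(t_*-t'+t_0)^{1/4}+\int_{t'}^{t_*}\!\!\int_{U_t}(F'')_-(\tilde d)\,\rho e .\tag{4.5}$$

**Proof:** Let $\tau_*=t_*-t'+t_0$ and $\omega=(|x-x_*|^2+\tau)^{(1-n)/2}$. Then $\rho\le C\omega$, and $\omega$ is an allowed weight in Lemma 3.1. By (4.3), $\int\omega e\lessapprox1$. Moreover $|\partial_t\omega|+|\nabla\omega|^2/\omega\le C\omega/\tau$. So (3.4), the first expression in (3.5), and (3.2) give

$$\int_{2t_0}^{t_*}\!\!\int\omega\mu^2/\varepsilon\lessapprox1.$$

Up to negligible terms, (2.1), (4.3) and the Cauchy–Schwarz inequality give

$$|\nabla v_\varepsilon(x)|^2\lessapprox\frac1\varepsilon\int_{U_t}|x-y|^{1-n}\mu^2\,dy.$$

Since $\omega^{1/(1-n)}$ is $1$-Lipschitz, we have $\omega(x)|x-y|^{1-n}\le C\omega(y)(\omega(x)+|x-y|^{1-n})$. Using (4.3) again, we conclude

$$\frac1\varepsilon\int_{2t_0}^{t_*}\!\!\int_{U_t}\omega|\nabla v_\varepsilon|^2\lessapprox1.\tag{4.6}$$

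Now apply (3.6), with the second expression in (3.5), to $\varphi=F(\tilde d)$, cut off in $3\varepsilon\Lambda<|\tilde d|<4\varepsilon\Lambda$. We have

$$\mathbf T:\nabla^2F(\tilde d)=F''(\mathfrak t+|\xi|-2\xi_+)+F'\big(e\Delta\tilde d-\varepsilon\nabla^2\tilde d:\nabla c\otimes\nabla c\big),\tag{4.7}$$

and $|\varepsilon\nabla^2\tilde d:\nabla c\otimes\nabla c|\le C|\tilde A|\mathfrak t$. With all integrals taken over $U_t$ and $[t',t_*]$, this yields

$$
\begin{aligned}
\Big[\int F\rho e\Big]_{t'}^{t_*}+\iint\rho F''(\mathfrak t+|\xi|)\le{}&\iint\rho\Big(F'\mathcal Re+2Fe|\nabla v_\varepsilon|+2F''\xi_++\frac{F\xi_+}{2\tau}\Big)\\
&+\iint Fe|v_\varepsilon||\nabla\rho|+C\iint\rho|F'||\tilde A|\mathfrak t+O(\varepsilon^\infty).
\end{aligned}
$$

Along a normal segment in $U_t$, $\omega$ varies at most by a factor $C\Lambda^{n-1}$. Hence

$$\int_{U_t}\omega|v_\varepsilon-v_\varepsilon\circ\tilde\pi|\lessapprox\varepsilon\int_{U_t}\omega|\nabla v_\varepsilon|.$$

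The six terms on the right are now estimated as follows.

- The first two are $\lessapprox\sqrt{\tau_*}$, by (4.2), (4.6) and $e\le C/\varepsilon$.
- The third is $\lessapprox\sqrt{\tau_*}$, by (3.3) and (4.6).
- The fourth is $\lessapprox\tau_*^{1/4}$, by (3.7).
- The fifth is $\lessapprox\sqrt{\tau_*}$, since $\int e|\nabla\rho|\le C\Theta(t)/\sqrt\tau$.
- The last is $\lessapprox\varepsilon^{-1}\iint\rho\,\mathfrak t$.

For $F(r)=r^2/\varepsilon^2$ the last term is absorbed on the left, and (4.4) follows. For general $F$, (4.4) shows that the last term is $\lessapprox\varepsilon\le\tau_*^{1/4}$. Since $\mathfrak t+|\xi|\le3e$, we obtain (4.5). ∎

### 4.3 Disappearance of the Additional Layers

We now make the assumptions of Theorem 1.1 with $K=4k$. The integer $k=k(n)$ will be large, and the exponents hidden in $\lessapprox$ do not depend on it. Let

$$t_1=\Lambda^k\varepsilon^2\exp(\alpha L)=\Lambda^{-k}t_\varepsilon\le\Lambda^{-k}.$$

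**Proposition 4.3.** *There is $t_2\in[t_1/4,t_1/2]$ with $\int e(t_2)-\sigma|\Gamma_{t_2}|\lessapprox\Lambda^{-k/2}$. Moreover, uniformly for $t_1\le t\le T_1$,*

$$\Theta(x,r,t)\le\sigma+o(1)\qquad\text{for all }x\text{ and all }\varepsilon\le r\le\Lambda^{-1}.\tag{4.8}$$

**Proof:** *Step 1: the width does not grow.* Let $t_*\le t_1$ be regular and $|c(x_*,t_*)|\le\kappa$. Apply (4.5) with $t'=3t_0$ and the convex function $F(r)=(|r|/\varepsilon-L)_+^3$. By Lemma 2.4, the integral at time $3t_0$ is bounded by $C$. For large $k$ the right-hand side of (4.5), including its hidden factor, is $o(1)$. So the integral at time $t_*$ is bounded, and Lemma 2.3(a) gives

$$|\tilde d(x_*,t_*)|\le\ell_\varepsilon+C\varepsilon.\tag{4.9}$$

We also have $\|h\|_{C^1}\lessapprox\Lambda^{-k/2}$. By continuity, $t_1$ is regular and (4.9) holds on $[3t_0,t_1]$.

*Step 2: most segments meet one layer.* We apply Lemma 2.5(a) with $L'=L+C$. Where $\mathfrak b>a\exp(-\alpha L')$, we use $\mathfrak m\le C\Lambda$ instead. Together,

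$$(\mathfrak m-\sigma)_+\lessapprox\exp(\alpha L)\,\mathfrak b.$$

Cover the $\frac12\sqrt{t_1}$-neighborhood of $\Gamma_0$ by balls $B^i$ of radius $\sqrt{t_1}$, centered on $\Gamma_0$ and with bounded overlap. This neighborhood contains $U_t$ for $t\le t_1$. Apply (4.4) with $t_*=t_1$ at the center of $B^i$. On $4B^i\times[t_1/4,t_1/2]$ we have $\rho\ge at_1^{(1-n)/2}$. With Lemma 2.5(b) we get

$$\frac1{t_1}\int_{t_1/4}^{t_1/2}\!\int_{\widetilde\Gamma_t\cap B^i}(\mathfrak m-\sigma)_+\lessapprox\frac{\varepsilon^2\exp(\alpha L)}{t_1}\,t_1^{\frac{n-1}2}=\Lambda^{-k}t_1^{\frac{n-1}2}.\tag{4.10}$$

The Jacobian of the normal coordinates in $U_t$ differs from $1$ by $\lessapprox\varepsilon$, and $|\widetilde\Gamma_t|-|\Gamma_t|\lessapprox\sqrt{t_1}$. Summing (4.10) over $i$ therefore gives the first claim.

For (4.8), let $t'\in[t_1/4,t_1/2]$ and $R^2=r^2+t-t'$. As $t'$ varies, these radii are mutually comparable, and $t_1/2\le R^2\le2\Lambda^{-2}$. Since $\varepsilon/R\le2\Lambda^{-k/2}$ and $\widetilde\Gamma_{t'}$ is $C^1$-close to $\Gamma_0$,

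$$\Theta(x,R,t')\le\sigma+o(1)+\int_{\widetilde\Gamma_{t'}}\rho_{x,R}\,(\mathfrak m-\sigma)_+ .$$

Furthermore $t_1^{(n-1)/2}\sum_i\sup_{t'}\sup_{B^i}\rho_{x,R}\le C$. By (4.10), the average of the last integral over $t'$ is $o(1)$. Now (3.8) gives (4.8). ∎

## 5 Estimates of the Difference to the Limit Solution

### 5.1 The Relative Energy

In this subsection $\bar\sigma$ is again arbitrary. We call a pair $(\psi,\varsigma)$ *admissible* on a time interval if $\psi$ is Lipschitz in $(x,t)$ and

$$0\le\psi\le\bar\sigma,\qquad\nabla_{x,t}\psi=\varsigma\,\nabla_{x,t}c,\qquad\varsigma^2\le2f(c).$$

In [13, 16], $\psi$ is a function of $c$. In Section 6 we need the freedom to change the sign of $\varsigma$ from one layer to the next. Put $\chi=\bar\sigma\mathbf 1_{\Omega^+(t)}$ and

$$w=v_\varepsilon-v,\quad\hat\mu=\mu-H\varsigma,\quad\mathfrak e=e-\mathbf n\cdot\nabla\psi,\quad P=\nabla c-\tfrac\varsigma\varepsilon\mathbf n,\quad Q=\tfrac\varsigma\varepsilon-\mathbf n\cdot\nabla c,$$

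$$E=\int\mathfrak e,\qquad\mathcal B=\int(\chi-\psi)d=\int|\chi-\psi||d|,\qquad\mathcal E=E+\mathcal B,\qquad\mathcal D=\int\Big(|\nabla w|^2+\frac{\hat\mu^2}\varepsilon\Big).$$

In this section $\mathfrak t=\varepsilon(|\nabla c|^2-(\mathbf n\cdot\nabla c)^2)$. Direct computation gives

$$\varepsilon|P|^2\le2\mathfrak e,\qquad\varepsilon Q^2+\mathfrak t\le2\mathfrak e,\qquad\mathbf{Tn}=-\varsigma P+\mathfrak e\,\mathbf n+\varepsilon QP.\tag{5.1}$$

Since $d\,\nabla\chi=0$, integration by parts gives

$$\int d^2e\le\int d^2\mathfrak e+C\mathcal B\le C\mathcal E.\tag{5.2}$$

On each normal segment, $(\int|\chi-\psi|\,dr)^2\le C\int|\chi-\psi||r|\,dr$. Together with one-dimensional interpolation for $w$, this gives

$$\|\chi-\psi\|_{L^1}\le C\sqrt{\mathcal B},\qquad\int|\chi-\psi||w|\le C\sqrt{\mathcal B}\,\|w\|_{L^2}^{1/2}\|\nabla w\|_{L^2}^{1/2}.\tag{5.3}$$

**Proposition 5.1.** *For every admissible pair and almost every time,*

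$$E'+\tfrac12\mathcal D\le C\mathcal E,\qquad\mathcal E'+\tfrac14\mathcal D\le C\mathcal E.\tag{5.4}$$

*If $\mathcal E\le1$ and $1\le q<\frac n{n-1}$, then*

$$\Big|\int e-\bar\sigma|\Gamma_t|\Big|+\|\varepsilon\nabla c\otimes\nabla c-\nabla\psi\otimes\mathbf n\|_{L^1}+\|w\|_{L^q}\le C\sqrt{\mathcal E}.\tag{5.5}$$

**Proof:** For Lipschitz $\zeta$, testing $\operatorname{div}\mathbf T=\mu\nabla c$ with $\zeta\mathbf n$ gives

$$\int\zeta\frac{\hat\mu\varsigma}\varepsilon=\int\zeta\hat\mu Q-\int\nabla\zeta\cdot\mathbf{Tn}+\int\zeta\big(H\mathfrak e+\varepsilon\nabla^2d:\nabla c\otimes\nabla c\big).\tag{5.6}$$

The last bracket is $O(\mathfrak e)$ for $|d|<\delta$, and $O(d^2e)$ elsewhere.

Let $\Upsilon=-\partial_td-v\cdot\nabla d$. This function is Lipschitz in $x$, and $|\Upsilon-H|\le C|d|$ by (1.3). For $|d|<\delta$ we have $\mathbf n\cdot\nabla\Upsilon=-Dv:\mathbf n\otimes\mathbf n$.

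From (1.2) and $\partial_t\psi+v_\varepsilon\cdot\nabla\psi=-\varsigma\mu/\varepsilon$ we get

$$E'=-\int|\nabla v_\varepsilon|^2-\int\frac{\mu\hat\mu}\varepsilon+\int(Hv_\varepsilon-\partial_t\mathbf n)\cdot\nabla\psi .$$

The two Stokes systems give

$$\int\nabla v_\varepsilon:\nabla v=\int\varepsilon\nabla c\otimes\nabla c:Dv,\qquad\int\nabla v:\nabla w=-\int\chi\,w\cdot\nabla H.$$

The field $\operatorname{div}(v\otimes\mathbf n-\mathbf n\otimes v)$ is solenoidal and has compact support. Hence

$$\int(Hv-\partial_t\mathbf n)\cdot\nabla\psi=\int(2Dv\,\mathbf n+\nabla\Upsilon)\cdot\nabla\psi.$$

Combining these identities,

$$E'+\mathcal D=\int(\chi-\psi)w\cdot\nabla H-\int H\frac{\hat\mu\varsigma}\varepsilon+\int\Big(\varsigma P\cdot\nabla\Upsilon-\varepsilon Dv:P\otimes P+\frac{\varsigma^2}\varepsilon\big(Dv:\mathbf n\otimes\mathbf n+\mathbf n\cdot\nabla\Upsilon\big)\Big).$$

By (5.1) and (5.2), the last integral equals $-\int\nabla\Upsilon\cdot\mathbf{Tn}+O(\mathcal E)$. So (5.6) with $\zeta=\Upsilon$ yields

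$$E'+\mathcal D=\int(\chi-\psi)w\cdot\nabla H+\int(\Upsilon-H)\frac{\hat\mu\varsigma}\varepsilon-\int\Upsilon\hat\mu Q+O(\mathcal E)\le C\sqrt{\mathcal E\mathcal D}+C\mathcal E .$$

Next, $\mathcal B'=\int(\chi-\psi)(w\cdot\mathbf n-\Upsilon)+\int d\,\varsigma\mu/\varepsilon$. We insert $\varsigma\mu/\varepsilon=\varsigma\hat\mu/\varepsilon+H\varsigma Q+H\mathbf n\cdot\nabla\psi$ and integrate the last summand by parts. Since $\operatorname{div}(dH\mathbf n)=\Upsilon+O(|d|)$,

$$\mathcal B'=\int(\chi-\psi)w\cdot\mathbf n+\int d\,\frac{\hat\mu\varsigma}\varepsilon+\int dH\varsigma Q+O(\mathcal B)\le C\sqrt{\mathcal E\mathcal D}+C\mathcal E.\tag{5.7}$$

This proves (5.4).

The first two bounds in (5.5) follow from $\int e=E+\int H\psi$, from $\int H\chi=\bar\sigma|\Gamma_t|$, and from (5.1) and (5.3). For the third we may assume $q>1$. For solenoidal $\varphi\in W^2_{q'}\subset C^1(\overline\Omega)$ vanishing on $\partial\Omega$, integration by parts gives

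$$\int\nabla w:\nabla\varphi=\sum_{i,j}\int\big((\chi-\psi)\partial_i\partial_jd+\varepsilon\,\partial_ic\,P_j\big)\partial_j\varphi_i\le C\sqrt{\mathcal E}\,\|\varphi\|_{W^2_{q'}} .$$

Duality with the $W^2_{q'}$-estimate for the Stokes system [14] completes the proof. ∎

### 5.2 Control of the Relative Energy by Tilt and Discrepancy

We return to the setting of Section 4.3 and take $\psi=\int_{-1}^cs_+(r)\,dr$ and $\varsigma=s_+(c)$.

**Lemma 5.2.** *If $k=k(n)$ is large, then $T^*=T_0$, the bound (4.8) holds on $[t_1,T_0]$, and*

$$\sup_{[t_1/2,T_0]}\mathcal E+\int_{t_1/2}^{T_0}\mathcal D\,dt\le\Lambda^{-10n}.\tag{5.8}$$

*Let $\lambda(t)=C\min(\varepsilon\Lambda+\Lambda^3t,\Lambda^{-4})$ with $C$ large. For $t\ge t_1$, $c-\bar c$ and $\nabla c$ are negligible where $|d|\ge\lambda(t)/2$.*

**Proof:** By (2.5) and (3.2), $\|\chi-\psi\|_{L^1}\lessapprox\varepsilon+t_1$ at time $t_2$. So Proposition 4.3 gives $\mathcal E(t_2)\lessapprox\Lambda^{-k/2}$, and (5.8) follows from (5.4).

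Let $T_1\le t\le T^*$ and $r\ge\varepsilon$. Put $t'=t-T_1/2$ and $R^2=r^2+T_1/2$. Then

$$\Theta(x,R,t')=\int\rho_{x,R}\,\mathfrak e+\int(\chi-\psi)\operatorname{div}(\rho_{x,R}\mathbf n)+\sigma\int_{\Gamma_{t'}}\rho_{x,R}.$$

The first two terms are $O(T_1^{-n/2}\Lambda^{-5n})=o(1)$. By (3.8) we obtain $\Theta(t)\le C$ and (4.8). We also obtain $\Theta(x,\varepsilon,t)=o(1)$ if $|d(x,t)|\ge\Lambda^{-4}$. At such points $|c|>\kappa$, by Lemma 2.3(a). Thus (3.1) persists, and $T^*=T_0$. The last claim follows from Lemma 2.3(b) and (2.5). ∎

Put $r_0=\Lambda^{1/4}\lambda(t)$ and $\mathcal X=\int(\mathfrak t+|\xi|)$.

**Lemma 5.3.** *For $t_1\le t\le T_0$ we have $E\le C_1(\mathcal X+r_0^2\mathcal D+\varepsilon^2)$.*

We use Allard's constancy lemma [4, Section 1] in the following form. Let $B\subset\mathbb R^{n-1}$ be a ball, and let $m_j\ge0$ be bounded in $L^1(B)$. Suppose that $|\int m_j\operatorname{div}\varphi|\le\epsilon_j\|\varphi\|_{C^1}$ for all $\varphi\in C_c^1(B;\mathbb R^{n-1})$, where $\epsilon_j\to0$. Then a subsequence converges in $L^1_{\rm loc}(B)$ to a constant.

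**Proof:** Define $\mathfrak m$ and $\mathfrak b$ with $\Sigma=\Gamma_t$ and $\lambda=\lambda(t)$. Put $\mathfrak b'=\mathfrak b+r_0^2\varepsilon^{-1}\int_{-\lambda}^\lambda\hat\mu^2\,dr$. By Lemma 2.5(b), $\int_{\Gamma_t}\mathfrak b'\le C(\mathcal X+r_0^2\mathcal D+\varepsilon^2)$. The integral of $\mathfrak e\ge0$ over a normal segment is $\mathfrak m-\sigma+O(\varepsilon^\infty)$. By Lemma 2.5(a), it therefore suffices to show

$$\int_{\{\mathfrak m>2\sigma\}}\mathfrak m\le C\int_{\Gamma_t}\mathfrak b'.\tag{5.9}$$

Write $D_r(y)=\Gamma_t\cap B_r(y)$. We have $\mathfrak m\ge\sigma-o(1)$, $\lambda=o(r_0)$ and $r_0\le\Lambda^{-1}$. So (4.8) implies that the average of $\mathfrak m$ over $D_r(y)$ is $\sigma+o(1)$ for $r_0/10\le r\le r_0$. If $\mathfrak m(y)>2\sigma$, there is therefore a largest radius $r(y)<r_0/10$ at which this average equals $2\sigma$.

We claim that the average of $\mathfrak b'$ over $D_{2r(y)}(y)$ is at least some $a>0$. Let $\varphi$ be a tangential vector field on $\Gamma_t$. Extend it constantly along normals, and cut it off in $\lambda/2<|d|<\lambda$. Testing $\operatorname{div}\mathbf T=(\hat\mu+H\varsigma)\nabla c$ with this field gives

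$$\Big|\int_{\Gamma_t}\mathfrak m\operatorname{div}_{\Gamma_t}\varphi\Big|\le C\int_{\Gamma_t}\Big(\big(\lambda\mathfrak m+\sqrt{\mathfrak m\mathfrak b'}\big)|\nabla_{\Gamma_t}\varphi|+\big(\mathfrak m+r_0^{-1}\sqrt{\mathfrak m\mathfrak b'}\big)|\varphi|\Big).$$

Suppose the claim fails along a sequence $\varepsilon\to0$. Write $\Gamma_t$ as a graph over its tangent plane at $y$, and rescale by $r(y)$. Then $\mathfrak m$ is bounded and $\mathfrak b'\to0$ in $L^1(B_{3/2})$. By the last inequality, the constancy lemma applies. A subsequence of $\mathfrak m$ thus converges in $L^1(B_{5/4})$ to a constant, which must be $2\sigma$. So there are points with $\mathfrak m\to2\sigma$ and $\mathfrak b\to0$. This contradicts Lemma 2.5(a).

By Vitali's lemma, there are disjoint sets $D_{2r(y_i)}(y_i)$ such that the sets $D_{10r(y_i)}(y_i)$ cover $\{\mathfrak m>2\sigma\}$. On the latter, the average of $\mathfrak m$ is at most $2\sigma$. Together with the claim, this gives (5.9). ∎

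### 5.3 Proof of Theorem 1.1

Let $\ell_*=\ell_\varepsilon+\Lambda^3t_1\le\ell_\varepsilon+t_\varepsilon$ and $\vartheta(t)=t-t_1+\Lambda^3\ell_*^2$. On $[t_1,T_0]$ we have $\varepsilon^2\le\vartheta\le C$ and

$$\lambda\le C\Lambda\ell_*+C\min\big(\Lambda^3(t-t_1),\Lambda^{-4}\big).$$

Hence $\lambda^2\le C\Lambda^{-1}\vartheta$ and $r_0^2=o(\vartheta)$. By (2.5) and (5.8),

$$\mathcal B(t_1)+\vartheta(t_1)E(t_1)\le C\ell_*^2.$$

Insert (5.6) with $\zeta=d$ into the identity in (5.7). For $|d|<\delta$ we have $\mathbf n\cdot\mathbf{Tn}=\mathfrak t+|\xi|-2\xi_+$. By Lemma 5.2 and (5.2),

$$\mathcal B'+\mathcal X\le2\int\xi_++\int|\chi-\psi||w|+C\big(\lambda\sqrt{E\mathcal D}+\lambda E+\sqrt{\mathcal BE}+\mathcal B\big)+O(\varepsilon^\infty)(1+\mathcal D).$$

Let $\beta=1/(n+2)$. Nash's inequality gives $\|w\|_{L^2}\le C\|w\|_{L^1}^{2\beta}\|\nabla w\|_{L^2}^{1-2\beta}$. With (5.3) and (5.5) we find, for every $\eta>0$,

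$$\int|\chi-\psi||w|\le C(\vartheta^{\beta-1}\mathcal B)^{\frac12}\mathcal E^{\frac\beta2}(\vartheta\mathcal D)^{\frac{1-\beta}2}\le\eta(E+\vartheta\mathcal D)+C_\eta\vartheta^{\beta-1}\mathcal B .$$

By Lemma 5.3, it follows for small $\varepsilon$ that

$$\mathcal B'+E/C_1\le2\int\xi_++3\eta(E+\vartheta\mathcal D)+C_\eta\vartheta^{\beta-1}\mathcal B+C\varepsilon^2 .$$

On the other hand, (5.4) gives $(\vartheta E)'+\frac12\vartheta\mathcal D\le E+C\vartheta\mathcal E$. Put $\mathcal F=\mathcal B+\vartheta E/(2C_1)$ and fix $\eta$ small. Then

$$\mathcal F'+a(E+\vartheta\mathcal D)\le C\vartheta^{\beta-1}\mathcal F+C\varepsilon^2+2\int\xi_+ .$$

For the last term we use (3.3) with $\omega=1$. Since $\int e\le C$ and $e\le C/\varepsilon$, we have $\int e|\nabla v_\varepsilon|^2\le C+C\mathcal D/\varepsilon$. Using (5.8) on $[t_1-t_0,t_1]$, and $\int_{t_1}^{T_0}\vartheta^{-1}\le C|\ln\varepsilon|$, we get

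$$\int_{t_1}^t\!\int\xi_+\le C\varepsilon^2+C\varepsilon^{3/2}\int_{t_1-t_0}^t\sqrt{\mathcal D}\le C\varepsilon^2+\varepsilon|\ln\varepsilon|\int_{t_1}^t\vartheta\mathcal D .$$

The last integral can be absorbed. Since $\int_{t_1}^{T_0}\vartheta^{\beta-1}\le C$, Gronwall's inequality yields

$$\sup_{[t_1,T_0]}(\mathcal B+\vartheta E)+\int_{t_1}^{T_0}(E+\vartheta\mathcal D)\,dt\le C\ell_*^2 .$$

We have $|c-\bar c|^2\le C|\psi-\chi|+O(\varepsilon^\infty)$, and $\vartheta\ge t/2$ for $t\ge t_\varepsilon$. So (1.5) follows from (5.3) and (5.5). The remaining statements follow from Lemma 5.2, from (5.5), and from $\nabla\chi=\sigma\mathbf n\,\mathcal H^{n-1}|_{\Gamma_t}$. ∎

## 6 Proof of Theorem 1.2

Write $m=2l+1$ and choose $\gamma'\in(2/\alpha,\gamma/l)$. In this section $\lambda=\gamma'\varepsilon|\ln\varepsilon|$ is the distance between neighboring layers. Let $\mathsf z$ be a smooth zigzag function with

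$$\mathsf z(r)=(-1)^{l-j}(r-j\lambda)\qquad\text{for }|r-j\lambda|\le\lambda/2-\varepsilon,\quad j=-l,\dots,l .$$

Let $J$ be the complement of these intervals. We require that $\lambda/2-\varepsilon\le|\mathsf z|\le\lambda/2$ on $J$, that $\mathsf z'=0$ for $|r|\ge m\lambda/2$, and that $|\mathsf z'|\le1$ and $|\mathsf z''|\le C/\varepsilon$.

Let $c_{0,\varepsilon}$ be $\theta_0(\mathsf z(d_0)/\varepsilon)$, shifted by the constant of size $O(\varepsilon)$ that makes it equal to $-1$ on $\partial\Omega$. These are initial values of width $\gamma\varepsilon|\ln\varepsilon|$ for every $\kappa<1$, and

$$\int e(0)\le m\sigma|\Gamma_0|+C\lambda.\tag{6.1}$$

Fix $\eta\in(0,\frac14)$ and $\alpha_2<\alpha_1<\alpha$ with $\alpha_2\gamma'(\frac12-\eta)>1$. We take $\kappa$ so close to $1$ that $f''\ge\alpha_1^2$ on $[\kappa,2-\kappa]$.

*Step 1: the initial interval.* By Lemmas 2.1 and 2.4, $\int_0^{3t_0}\|v_\varepsilon\|_{L^\infty}\le C\varepsilon$. We use (2.6) on $[0,3t_0]$ with

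$$\mathsf d=\mathsf z(d_0),\qquad\beta=\sqrt\varepsilon,\qquad b(t)=\int_0^t\|v_\varepsilon\|_{L^\infty}+Ct/\sqrt\varepsilon\le C\varepsilon.$$

Where $d_0\in J$, both $\theta_0'$ and $\theta_0''$ are $O(\varepsilon)$. So we obtain a subsolution, and likewise a supersolution. Hence on $[t_0,3t_0]$

$$|c-\operatorname{sign}\mathsf z(\tilde d)|+\varepsilon|\nabla c|\le C\sqrt\varepsilon+C\exp(-\alpha|\mathsf z(\tilde d)|/\varepsilon).\tag{6.2}$$

Let $T\in(0,T_0]$, to be fixed in Step 4. Let $T'\le\min(T,T^*)$ be the largest time such that

$$\|h\|_{C^1}\le\Lambda^{-1}\quad\text{and}\quad S_t\subset\{|\mathsf z(\tilde d)|\le\eta\lambda\}\qquad\text{for }t_0\le t\le T'.\tag{6.3}$$

Then $T'>3t_0$, and $T'$ is regular. We show that $T'=T$. The constants below do not depend on $T$.

*Step 2: the gaps between the layers.* On $\{|\mathsf z(\tilde d)|>\eta\lambda\}$, the function $c$ has the sign of $\mathsf z(\tilde d)$. There $|1-|c||$ is a subsolution for $\partial_t+v_\varepsilon\cdot\nabla-\Delta+\alpha_1^2/\varepsilon^2$. Since $|\mathcal R|\lessapprox1$, the functions $\exp(\pm\alpha_2\tilde d/\varepsilon)$ are supersolutions in $U_t$. So is $\exp(-\alpha_1^2(t-t_0)/\varepsilon^2)$. Comparison in each gap, and in the two outer parts of $U_t$, gives for $t\ge2t_0-\varepsilon^2$

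$$|1-|c||\le C\exp\big(-\alpha_2(|\mathsf z(\tilde d)|-\eta\lambda)/\varepsilon\big)\qquad\text{where }|\tilde d|\le\tfrac72\varepsilon\Lambda .$$

For $t\ge2t_0$, $e$ is negligible where $|\tilde d|\ge3\varepsilon\Lambda$. By (2.4), there is therefore $a_1>0$ such that on $[2t_0,T']$

$$|1-|c||\le\varepsilon\quad\text{and}\quad e\le\varepsilon^{1+a_1}\qquad\text{where }\tilde d\in J.\tag{6.4}$$

This is where $\gamma'>2/\alpha$ is essential.

*Step 3: the relative energy.* Let $\Psi(r)$ be the integral of $s$ over $(-\infty,r)\cap(-1+\varepsilon,1-\varepsilon)$. Put $\sigma_\varepsilon=\Psi(1)=\sigma-O(\varepsilon^2)$, and define

$$\psi=(l+j)\sigma_\varepsilon+\Psi\big((-1)^{l-j}c\big)\qquad\text{where }|\tilde d-j\lambda|\le\lambda/2 .$$

We extend $\psi$ by $0$ and by $m\sigma_\varepsilon$ on the two sides. By (6.4), the pieces fit together. The pair consisting of $\psi$ and $\varsigma=(-1)^{l-j}\Psi'(c)$, extended by $0$, is admissible on $[2t_0,T']$ for $\bar\sigma=m\sigma$.

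At time $2t_0$ we have $\|\psi-\chi\|_{L^1}\lessapprox\varepsilon$. By (1.2) and (6.1), it follows that $\mathcal E(2t_0)\lessapprox\varepsilon$. Proposition 5.1 gives

$$\sup_{[2t_0,T']}\mathcal E+\int_{2t_0}^{T'}\mathcal D\,dt\lessapprox\varepsilon.\tag{6.5}$$

We claim that, after decreasing $a_1$,

$$\sup_{[t_0,T']}\|h\|_{C^1}+\int_{2t_0}^{T'}\Big(\int_{\Gamma_t}|\nabla^2h|^2+\frac1\varepsilon\int_{U_t}|\nabla w|^2\Big)dt\le\varepsilon^{a_1}.\tag{6.6}$$

First, $\|h\|_{L^1}\le C\|\psi-\chi\|_{L^1}+C\varepsilon\Lambda\lessapprox\sqrt\varepsilon$. Interpolation with $\|h\|_{C^2}\lessapprox1$ bounds $\|h\|_{C^1}$.

Second, by the trace theorem, $\|\mathcal G\|_{L^2(\Gamma_t)}\lessapprox\|h\|_{C^1}+\|\nabla w\|_{L^2}$. The $L^2$-estimate for (4.1) then bounds $\nabla^2h$.

Third, $w$ solves the Stokes system with force $\hat\mu\nabla c+(\chi-\psi)\nabla H$, up to a gradient. The second summand contributes at most $C\|\chi-\psi\|_{L^1}^{1/n}$ to $|\nabla w|$. By (4.3) and Schur's test, the first summand contributes $\lessapprox\int\hat\mu^2/\varepsilon$ to $\varepsilon^{-1}\int_{U_t}|\nabla w|^2$. This proves (6.6).

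*Step 4: the layers keep their distance on average.* Let $F_1=\cosh(a_2\mathsf z/\varepsilon)$. Choose $0<a_2<\min(a_0,\alpha,1)$ so small that $F_1\le\varepsilon^{-a_1/4}$. Then $F_1(\tilde d)$ is an allowed weight in Lemma 3.1. Put

$$Y(t)=1+\sup_{[2t_0,t]}\int F_1(\tilde d)\,e.$$

By (6.2), $Y(3t_0)\le C$.

We use (3.4), (3.5) and (4.7) with $\Phi=F_1(\tilde d)$, where $\mathfrak t$ again refers to $\widetilde\Gamma_t$. Where $\tilde d\notin J$, we have $F_1''=a_2^2F_1/\varepsilon^2\ge C|F_1'||\tilde A|$, so the terms containing $\mathfrak t$ have a good sign. Where $\tilde d\in J$, the terms containing $\mathfrak t$ or $\xi$ have total integral $\lessapprox\varepsilon^{3a_1/4}$, by (6.4). Thus

$$\frac d{dt}\int F_1e\le\int\big(|F_1'||\mathcal R|+2F_1|\nabla v_\varepsilon|\big)e+2\varepsilon^{-2}\int F_1\xi_++1 .$$

We have $|F_1'|\le F_1/\varepsilon$. Since $v$ is Lipschitz, (4.2) gives on the support of $F_1'$

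$$|\mathcal R|\le C\lambda+|w-w\circ\tilde\pi|+C\lambda|\nabla^2h|^2,$$

where $\nabla^2h$ is taken at the point of $\Gamma_t$ below $\tilde\pi(x)$. By (6.6), the terms with $w$ and $\nabla^2h$ have time integral $o(1)$. By (3.3) and (6.6),

$$\varepsilon^{-2}\int_{3t_0}^t\!\int F_1\xi_+\le CY(t)^{1/2}\Big(1+\int_{2t_0}^tY^{1/2}\Big).$$

With Young's inequality we arrive at $Y(t)\le C+C|\ln\varepsilon|\int_{2t_0}^tY$, and so $Y(t)\le C\varepsilon^{-C_2t}$. We now fix $T$ such that $C_2T\le a_2\eta\gamma'/4$. Then on $[3t_0,T']$

$$\int_{\{|\mathsf z(\tilde d)|\ge\eta\lambda/2\}}e\le C\varepsilon^{a_2\eta\gamma'/4}.\tag{6.7}$$

*Step 5: the layers keep their distance everywhere.* Let $3t_0\le t_*\le T'$ and $|c(x_*,t_*)|\le\kappa$. We apply (4.5) with

$$F=\big((|\mathsf z|-\eta\lambda/2)/\varepsilon\big)_+^3,\qquad t'=\max(3t_0,\,t_*-\Lambda^{-k}),$$

where $k=k(n)$ is large. We have $F''\ge0$ outside $J$. By (6.4), the right-hand side of (4.5), including its hidden factor, is $o(1)$.

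The integral at time $t'$ is also $o(1)$. If $t'=3t_0$, this follows from (6.2). Otherwise $\rho\le\Lambda^{kn}$ at time $t'$, and it follows from (6.7). By Lemma 2.3(a),

$$|\mathsf z(\tilde d(x_*,t_*))|\le\eta\lambda/2+C\varepsilon .$$

Together with (6.6), this improves both conditions in (6.3). By (4.3) and (6.3), both conditions in (3.1) also hold with room to spare. Hence $T'=T$.

The convergence of the velocity and of the energy now follows from (6.5) and (5.5). The convergence of $c_\varepsilon$ holds because $h\to0$ and $c-\operatorname{sign}\tilde d$ is negligible outside $U_t$. ∎

## A Appendix

### A.1 Proof of Lemma 2.1

Let $q=4n$. By (2.2), the map $c\mapsto v_\varepsilon\cdot\nabla c$ is locally Lipschitz from $W^1_q$ to $L^q$. So (1.1) has a unique local solution. It is smooth for $t>0$ and can be continued as long as $\|\nabla c\|_{L^q}$ stays bounded. The bounds for $|c|$ follow by comparison with solutions of $\varepsilon^2Y'=-f'(Y)$.

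Put $W=|\nabla c|$ and $I=\int W^{q-2}|\nabla^2c|^2$. On $\partial\Omega$ the function $c$ is constant and $\Delta c=0$. Hence the normal derivative of $W^2$ is bounded by $CW^2$ there. Differentiating the equation and testing with $W^{q-2}\nabla c$ gives

$$\frac1q\frac d{dt}\int W^q+I\le\int|\nabla v_\varepsilon|W^q+\frac C{\varepsilon^2}\int W^q+C\int_{\partial\Omega}W^q .$$

The boundary term is at most $I/4+C\int W^q$. The identity $\int W^{q+2}=-\int(c+1)\operatorname{div}(W^q\nabla c)$ gives $\int W^{q+2}\le CI$. By (2.2) with exponent $(q+2)/2$,

$$\int|\nabla v_\varepsilon|W^q\le C\varepsilon\int W^{q+2}\le I/4.$$

So $y=\|\nabla c\|_{L^q}^2$ satisfies $y'+ay^2\le C\varepsilon^{-2}y$, and therefore

$$y(t)\le C\varepsilon^{-2}+\min(C/t,\,y(0)).$$

This gives global existence. By (2.2) and Sobolev's embedding, it also gives the bounds for $v_\varepsilon$, already for $t\ge\varepsilon^2/2$. In the variables $(x/\varepsilon,t/\varepsilon^2)$, the functions $c\mp1$ then solve linear parabolic equations with bounded coefficients. Interior and boundary gradient estimates give the bound for $\nabla c$ in (2.3), as well as (2.4). If $B_\varepsilon(x)$ meets $\partial\Omega$, then (2.4) for $c-1$ follows from (2.3), because the supremum is at least $2$. ∎

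### A.2 Proof of Lemma 2.2

Let $Y'=-f'(Y)$ with $Y(0)=\kappa$. Choose $A\ge1$ such that $Y(A)\ge1-\eta/2$, and such that the solution starting at $M$ is at most $1+\eta$ at time $A$. The bound for $|c|$ follows by comparison. In the rest of the proof, time integrals run over $(0,A\varepsilon^2)$, and $v_\varepsilon$ and $\nabla c$ are extended by zero.

For $R\ge\varepsilon$, let $\varphi_R$ be the probability density proportional to $\exp(-\sqrt{1+|x|^2/R^2})$. Put

$$X_R=\sup_y\iint|\nabla c|^2\varphi_R(\cdot-y),\qquad V_R=\sup_y\iint|v_\varepsilon|\varphi_R(\cdot-y).$$

By (2.1), $V_R\le C\varepsilon X_R$. Testing the equation with $(c+1)\varphi_R(\cdot-y)$ gives $X_R\le C+CV_R/R$. We fix $R$ as a large multiple of $\varepsilon$. Then $X_R+X_{2R}\le C$ and $V_R\le R/4$.

Let $d_0(x_0)\ge\ell_\varepsilon+C_0R$. Solve $y'=(\varphi_R*v_\varepsilon)(y)$ backwards from $y(A\varepsilon^2)=x_0$. For $|y-x_0|\le R$ we have $\varphi_R(\cdot-y)\le3\varphi_R(\cdot-x_0)$. Since $V_R\le R/4$, the path stays in $B_R(x_0)$.

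The bounds for the Green matrix give

$$|v_\varepsilon(x)-v_\varepsilon(x')|\le C\varepsilon|x-x'|^{1/2}\big(\mathcal W(x)+\mathcal W(x')\big),\qquad\mathcal W=|\cdot|^{\frac12-n}*|\nabla c|^2 .$$

The kernel is locally integrable, $\Omega$ is bounded, and $X_{2R}\le C$. Hence

$$\iint|v_\varepsilon-y'|\,\varphi_R(\cdot-y)\le C\varepsilon^{3/2}.$$

The function $z=(Y(t/\varepsilon^2)-c)_+$ satisfies $(\partial_t+v_\varepsilon\cdot\nabla-\Delta)z\le C\varepsilon^{-2}z$. Let $\zeta\in C_c^\infty(\Omega)$ be a cutoff that equals $1$ near $\overline{\Omega^+(0)}$, and put $\mathcal Z(t)=\int\zeta z\,\varphi_R(\cdot-y(t))$. Then

$$\mathcal Z'\le C\varepsilon^{-2}\mathcal Z+C\int\big(R^{-1}|v_\varepsilon-y'|+|v_\varepsilon|+R^{-1}\big)\varphi_R(\cdot-y).$$

The time integral of the last term is $O(\sqrt\varepsilon)$. By (1.4), $\mathcal Z(0)\le C\exp(-C_0/2)+o(1)$. So the same bound, with a larger $C$, holds at time $A\varepsilon^2$.

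If $z(x_0,A\varepsilon^2)\ge\eta/2$, then (2.3) gives $\mathcal Z(A\varepsilon^2)\ge a$, with $a$ independent of $C_0$. This is impossible for large $C_0$. Hence $c(x_0,A\varepsilon^2)\ge1-\eta$.

In $\Omega^-(0)$ we argue in the same way with $z=(Y(t/\varepsilon^2)+c)_+$. This function vanishes near $\partial\Omega$, so no cutoff is needed. ∎
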